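\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Cl}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\Nf}{\mathcal N_{\mathrm{fix}}}

\title{The exact simulation cost of goal-oriented and moment-independent sensitivity indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The numerators of the Sobol and Cram\'er--von Mises indices can be estimated within $\eps$ from $O(\eps^{-2})$ runs of any bounded code. We determine the corresponding cost for the main non-quadratic indices, including the value of information, the quantile-oriented indices and the Kolmogorov--Smirnov index. For every decision problem of VC type in which two actions can tie, the minimax number of runs has exact order $\eps^{-2}\log(1/\eps)$. If the design is fixed in advance, it has exact order $\eps^{-2}\log(1/\eps)\log\log(1/\eps)$. No smoothness or margin condition is imposed on the code. This improves the multilevel Monte Carlo bound $\eps^{-2}\log^2(1/\eps)$ and shows that no method reaches the Monte Carlo rate. With $T$ successive decisions, the exact order is $\eps^{-2}\log^T(1/\eps)$.
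\end{abstract}

\section{Introduction}

Let $Z=f(X_1,\dots,X_d)$ be the output of a computer code with independent random inputs. A sensitivity index measures how much the law of $Z$ moves when a group of inputs $X_v$ becomes known. Runs of the code are expensive, so the choice of an index is largely governed by the cost of estimating it. Sobol indices \cite{Sob} owe much of their success to the Pick and Freeze scheme, which uses pairs of runs sharing the value of $X_v$. Gamboa, Klein and Lagnoux \cite{GKL} carried this scheme over to the whole distribution of $Z$. Their Cram\'er--von Mises index is estimated at rate $N^{-1/2}$ from $3N$ runs, with no regularity assumption on $f$.

Both indices are quadratic in the conditional law of $Z$. Many indices that answer a concrete question are not. Suppose, for example, that $Z$ is the benefit of a new treatment over the current one. Learning $X_v$ before choosing between them is worth
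\[
\E\big[(\E[Z|X_v])_+\big]-(\E Z)_+ .
\]
This is the expected value of partial perfect information \cite{FH}. The contrast indices of Fort, Klein and Rachdi \cite{FKR}, the Kolmogorov--Smirnov index of Baucells and Borgonovo \cite{BB} and the total variation index of Borgonovo \cite{Bor} have the same nested form; see \cite{BHP}. In \cite{GKL}, the expense of such indices is a main reason for introducing a quadratic one. It is also observed there that the absolute moment $\E|\E[Z|X_v]-\E Z|$ already escapes Pick and Freeze. How many runs do these indices really need?

A plain double loop may need $\eps^{-4}$ runs for a root mean square error $\eps$. Such a loop has been used for quantile-oriented indices \cite{MN}. For finitely many actions, Giles and Goda \cite{GG} showed that multilevel Monte Carlo needs $O(\eps^{-2}\log^2(1/\eps))$ runs in general. They obtained $O(\eps^{-2})$ under margin conditions, which make near ties between actions rare. Such conditions are awkward in sensitivity analysis: for the absolute moment, an inert input puts $\E[Z|X_v]$ exactly on the kink. We know of no better assumption-free upper bound, and of no lower bound for these indices beyond the elementary $\eps^{-2}$.

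We close this gap for a large class of indices. With $\lambda=\log(1/\eps)$, the minimax numbers of runs are as follows. The first row is the known benchmark, and the orders in the second row are exact.

\begin{center}
\begin{tabular}{p{6.2cm}cc}
\hline
Index & Sequential design & Fixed design\\
\hline
Sobol, Cram\'er--von Mises (numerators) & $O(\eps^{-2})$ & $O(\eps^{-2})$\\
Value of information, quantile-oriented, Kolmogorov--Smirnov, $1$-Wasserstein on $[0,1]$, absolute moment & $\eps^{-2}\lambda$ & $\eps^{-2}\lambda\log\lambda$\\
Total variation & $\infty$ & $\infty$\\
\hline
\end{tabular}
\end{center}

The upper bound rests on a lazy choice of a nearly optimal action. As the required precision goes to zero, this choice moves a bounded total distance on average. The lower bound hides a little mass at every dyadic distance from a tie, and shows that a run cannot serve many of these scales at once.

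Several ingredients are classical. We use antithetic multilevel differences \cite{Giles,GG}, random levels \cite{RG,BG}, medians of blocks \cite{NY}, Russian roulette, and the doubly exponential scales of chaining \cite{Tal}. That a random choice among $n$ disappearing options changes only $O(\log n)$ times is familiar from online algorithms \cite{BLS}. Sequential inner sampling appears in \cite{BDM,GH}. Lee and Valiant \cite{LV} proved lower bounds for adaptive sampling from a population of coins with a known margin, by splitting the information over the coins, as we also do.

Section~\ref{s:def} defines the indices and their cost. Section~\ref{s:main} gives the main theorems, the estimator and the extension to several decisions. Section~\ref{s:app} treats the usual indices, and Section~\ref{s:concl} concludes. All proofs are in Section~\ref{s:proofs}.

\section{Goal-oriented and moment-independent indices}\label{s:def}

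A \emph{code} is a measurable map $f$ from $[0,1]^d$ to a standard Borel space $\mathcal Z$. The input $X$ is uniform on $[0,1]^d$, and $v$ is a nonempty proper subset of $\{1,\dots,d\}$. Let $P^Z$ be the law of $Z=f(X)$ and $P^v$ its conditional law given $X_v$. We write $Qu=\int u\,dQ$.

\paragraph{Definitions}
A \emph{decision problem} is a nonempty countable family $\U$ of measurable utilities $u:\mathcal Z\to[0,1]$, one for each action. Its index is
\[
I^v_\U=\E[\Phi(P^v)]-\Phi(P^Z),\qquad \Phi(Q)=\sup_{u\in\U}Qu .
\]
When the utilities are one minus a contrast, this is the numerator of the index of \cite{FKR}. For a countable class $\Cl$ of measurable subsets of $\mathcal Z$, we also consider the moment-independent index
\[
\beta^v_\Cl=\E\Big[\sup_{B\in\Cl}|P^v(B)-P^Z(B)|\Big].
\]

\paragraph{Two properties of a decision problem}
The family $\U$ is of \emph{VC type} if there are constants $A,\nu\ge1$ with the following property. For every finitely supported law $Q$ and every $\delta\in(0,1]$, it can be covered by $(A/\delta)^\nu$ balls of radius $\delta$ in $L^2(Q)$. Examples are finite families, families that depend in a Lipschitz way on a bounded finite-dimensional parameter, and indicators of a class of finite VC dimension \cite[Theorem 2.6.4]{VW}.

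The family \emph{has a tie} if there are a law $Q$ and $u,u'\in\U$ such that
\[
Qu=Qu'=\Phi(Q)\qquad\text{and}\qquad Q(u-u')^2>0 .
\]

\paragraph{Cost of an index}
A \emph{strategy} runs the code at points chosen one at a time, using earlier outputs and auxiliary randomness. It then stops and returns a number. It has a \emph{fixed design} if its list of points, possibly random, does not depend on the outputs. For a given index, set
\[
\N(\eps)=\inf\ \sup_f\ \E[\text{number of runs}],
\]
where the infimum is over the strategies whose root mean square error is at most $\eps$ for every code. Define $\Nf(\eps)$ in the same way with fixed designs. These definitions allow metamodels, quasi-Monte Carlo points and any reuse of input values.

\section{The minimax cost}\label{s:main}

All statements concern small $\eps$, and $\lambda=\log(1/\eps)$. The constants depend on $\U$ or $\Cl$, but not on $d$, $v$ or $\eps$.

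\begin{theorem}\label{t:main}
Consider the index $I^v_\U$.
\begin{enumerate}
\item If $\U$ is of VC type, then $\N(\eps)\le C\eps^{-2}\lambda$ and $\Nf(\eps)\le C\eps^{-2}\lambda\log\lambda$.
\item If $\U$ has a tie, then $\N(\eps)\ge c\,\eps^{-2}\lambda$ and $\Nf(\eps)\ge c\,\eps^{-2}\lambda\log\lambda$.
\end{enumerate}
\end{theorem}

For indices built on events, there are only two possibilities.

\begin{theorem}\label{t:events}
Consider the index $\beta^v_\Cl$, where $\Cl$ contains a set other than $\emptyset$ and $\mathcal Z$. If $\Cl$ has finite VC dimension, then
\[
\N(\eps)\asymp\eps^{-2}\lambda\qquad\text{and}\qquad \Nf(\eps)\asymp\eps^{-2}\lambda\log\lambda .
\]
Otherwise $\N(\eps)=\infty$ for every $\eps\le1/20$.
\end{theorem}

\subsection{General comments}

\paragraph{Comparison with the Cram\'er--von Mises index}
The estimator of the numerator in \cite{GKL} is a bounded V-statistic, so its cost is $O(\eps^{-2})$ for all codes. The theorems show that this advantage is real: no method gives that rate for an index with a tie. They also show that the advantage is a single logarithm for problems of VC type.

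\paragraph{Comparison with multilevel Monte Carlo}
Informally, a multilevel estimator has about $\lambda$ levels, and each one adds a constant to the variance and a constant to the mean cost of one replicate. The product is $\lambda^2$. Our estimator makes the variances of the levels summable. The lower bound says that the remaining factor cannot be removed. Sequential sampling gains a factor $\log\lambda$ because it can abandon, after a short look, the levels at which the chosen action does not move.

\subsection{Estimation procedure and its properties}\label{s:est}

Freeze $X_v$ and draw the other inputs repeatedly. This gives independent observations from the law $P=P^v$. The task is to estimate $\Phi(P)$ with very small bias and bounded variance. We consider two settings:
\begin{itemize}
\item[(a)] $\U$ is of VC type with values in $[0,1]$, and $P$ is arbitrary;
\item[(b)] $\U$ is a finite family of real functions, and $\max_uPu^2\le\mu$ for a known $\mu$.
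\end{itemize}
Let $P_m$ be the empirical law of $m$ observations, and put $\Phi_\V(Q)=\sup_{u\in\V}Qu$ for $\V\subset\U$. Fix a large integer $L$ and define:
\begin{itemize}
\item $w_k=2^{-2^k}$, and $K$ the least integer with $w_K\le1/L$;
\item $q$ the least odd integer with $q\ge2\log_2L$;
\item $m_\ell=m_04^\ell$, where the constant $m_0$ is specified after Lemma~\ref{l:emp};
\item $n_\star=L^{38}$ in case (a) and $n_\star=0$ in case (b);
\item $\ell_0$ the least positive integer with $4^{\ell_0}\ge n_\star$, so that $\ell_0=O(\log L)$.
\end{itemize}

\paragraph{Step 1: a tree of actions}
The root is $\U$, and the leaves have depth $K$. In case (a), draw a pilot sample of size $n_\star$. For $k=1,\dots,K$, partition each node of depth $k-1$ into at most $(2A/w_k^4)^\nu$ nonempty children of diameter at most $2w_k^4$ in $L^2(P_{n_\star})$. A greedy packing along an enumeration of $\U$ does this measurably. In case (b), the children of the root are the singletons, and every deeper node has itself as its only child.

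Put the children of each node in a uniformly random order, independently for different nodes. For two leaves, set $D(\V,\V')=w_k$, where $k$ is the depth of their deepest common ancestor. Thus $D(\V,\V)=w_K$.

\paragraph{Step 2: lazy selection at scale $s$}
Draw an odd number of independent blocks of $m$ observations. For a child $\V'$ of a node $\V$ of depth $k$, let $\hat g(\V')$ be the median over the blocks of $\Phi_\V(P_m)-\Phi_{\V'}(P_m)$. Call $\V'$ \emph{admissible} if
\[
\hat g(\V')\le\min_{\V''\text{ child of }\V}\hat g(\V'')+s\,w_k .
\]
Start at the root and always move to the first admissible child in the random order. Denote the leaf reached by $\hat\V(s)$.

\paragraph{Step 3: level differences}
For $\ell\le\ell_0$, put $\V_\ell=\U$. For $\ell>\ell_0$, let $\V_\ell=\hat\V(2^{-\ell})$, computed from $q$ blocks of size $m_\ell$. Set $\Delta_0=\Phi(P_{m_0})$ and
\[
\Delta_\ell=\Phi_{\V_\ell}(P_{m_\ell})-\frac14\sum_{i=1}^4\Phi_{\V_{\ell-1}}\big(P^{(i)}_{m_{\ell-1}}\big).
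\]
Here $\V_\ell$ and $\V_{\ell-1}$ use the same tree and orders but separate blocks. The law $P_{m_\ell}$ comes from a further sample, and the $P^{(i)}_{m_{\ell-1}}$ are the empirical laws of its four quarters. No tree is needed when $\ell\le\ell_0$.

\paragraph{Step 4: early stopping}
For $\ell\le\ell_0+1$, put $W_\ell=1$. For larger $\ell$, start with $W_\ell=1$ and play $R=\lceil\log_2q\rceil$ rounds before computing $\Delta_\ell$, with the same tree and orders. Round $j$ uses $2j+1$ new blocks of size $m_{\ell+2}$. It is \emph{quiet} if these blocks give
\[
D\big(\hat\V(2^{-\ell+3}),\hat\V(2^{-\ell-2})\big)\le1/q .
\]
After a quiet round, toss a fair coin. On heads, double $W_\ell$. On tails, set $W_\ell=0$ and abandon the level.

\paragraph{Step 5: the estimator}
Put $p_\ell=\min(1,\ell_04^{-\ell})$ for $\ell\le\ell_0+1$ and $p_\ell=4^{-\ell}$ for larger $\ell$. Draw independent Bernoulli variables $\chi_\ell$ with means $p_\ell$. Run level $\ell\ge1$ only if $\chi_\ell=1$. Different levels use independent trees, orders and samples. Return
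\[
G=\Delta_0+\sum_{\ell=1}^L\frac{\chi_\ell W_\ell\Delta_\ell}{p_\ell}.
\]

\begin{prop}\label{p:G}
In both settings, for all large $L$ and uniformly in $P$,
\[
|\E G-\Phi(P)|\le C2^{-L},\qquad \E G^2\le C,\qquad \E[\text{number of observations}]\le CL .
\]
If Step 4 is omitted and all $W_\ell=1$, the first two bounds remain true. The number of observations then does not depend on their values, and its mean is at most $CL\log L$.
\end{prop}

The estimator of $\E[\Phi(P^v)]$ is the average of $G$ over independent values of $X_v$.

\begin{rmk}
When $\U$ has a tie, Theorem~\ref{t:main} shows that $CL$ cannot be replaced by $o(L)$. It also shows that no unbiased estimator of $\Phi(P)$ has variance and mean sample size bounded uniformly in $P$. This applies already to the maximum of two means.
\end{rmk}

\subsection{Several decisions in a row}

Suppose that $d=T+1$ and that $X_1,\dots,X_T$ are revealed in turn. After seeing $X_t$, one chooses an action $a_t$ in a finite set $\mathcal A$ with at least two elements. A run of the code returns the utilities $f_a(x)\in[0,1]$ for all $a\in\mathcal A^T$. Put $V_{T+1}(x,a)=f_a(x)$ and
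\[
V_t(x_{1:t},a_{1:t-1})=\max_{a_t\in\mathcal A}\E\big[V_{t+1}((x_{1:t},X_{t+1}),a_{1:t})\big].
\]
The quantity of interest is the value $\E[V_1(X_1)]$.

\begin{theorem}\label{t:multi}
For fixed $T$ and $\mathcal A$, the cost of estimating this value is $\N(\eps)\asymp\eps^{-2}\lambda^T$. The lower bound already holds for optimal stopping problems.
\end{theorem}

For repeatedly nested expectations with general Lipschitz outer functions, \cite{SW,SWB} give the bound $O(\eps^{-2-\delta})$ for every $\delta>0$, with the error measured in some $L^p$, $p<2$.

\subsection{Practical advice}

Cost alone is a weak reason to replace the index that fits the question by a quadratic one. If a margin condition is credible and the actions are finitely many, the estimator of \cite{GG} is appropriate. Otherwise Theorem~\ref{t:main} gives the right order for the budget. The median of $O(\log(1/\alpha))$ independent estimates is within $2\eps$ of the index with probability at least $1-\alpha$. The upper bounds also hold for dependent inputs, provided that one can sample the other inputs given $X_v$.

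Our constants are chosen for short proofs. In case (a) they are too large for direct use. In case (b) there is no pilot, and the tree is just a random ordering of the actions.

\section{Applications}\label{s:app}

\begin{cor}\label{c:app}
Each of the following indices satisfies $\N(\eps)\asymp\eps^{-2}\lambda$ and $\Nf(\eps)\asymp\eps^{-2}\lambda\log\lambda$.
\begin{enumerate}
\item The expected value of partial perfect information for a finite family $\U$ in which no utility dominates all the others pointwise.
\item The quantile-oriented index $I^v_\U$ of level $\alpha\in(0,1)$ for outputs in $[0,1]$, defined by the contrast $\psi(z,a)=(z-a)(\alpha-\ind_{\{z\le a\}})$.
\item The index $\E[\sup_y|F^v(y)-F(y)|]$ for outputs in $\R^k$, where $F^v$ and $F$ are the distribution functions of $P^v$ and $P^Z$.
\item The indices $\E|\E[Z|X_v]-\E Z|$ and $\E\int_0^1|F^v(y)-F(y)|\,dy$ for outputs in $[0,1]$.
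\end{enumerate}
\end{cor}

In item 1 the excluded case is trivial, since the index then vanishes. The medical example of \cite{GKL} has four strategies, so its value of information falls under item 1. The index with which \cite{GKL} makes its numerical comparison is that of item 3.

Finally, let $\mathcal Z$ be infinite and let $\Cl$ be a countable algebra generating its Borel sets. Then $\beta^v_\Cl$ is the total variation index of \cite{Bor}. By Theorem~\ref{t:events}, no budget estimates it uniformly over all codes.

\section{Conclusion}\label{s:concl}

For decision problems of VC type with a tie, and for nontrivial VC classes of events, leaving the quadratic indices costs exactly one logarithm. Giving up sequential sampling costs a further iterated logarithm. These are worst-case statements for one group of inputs, and particular codes can be easier. We have not determined the sharp constants, or the exact cost for richer families of utilities.

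\section{Proofs}\label{s:proofs}

\subsection{Auxiliary results on the tree}

In this subsection and the next, constants depend only on $(A,\nu)$ in case (a) and on $(|\U|,\mu)$ in case (b). Note that $w_K=w_{K-1}^2>L^{-2}$ and $\sum_{j\ge k}w_j\le2w_k$. For a sample of size $m$ independent of the pilot, put
\[
o_k=\sup\{|(P_m-P)(u-u')|:\ u,u'\text{ in the same node of depth }k\},
\qquad
\Omega=\sqrt m\,\max_{k\le K}\frac{o_k}{w_k}.
\]

\begin{lemma}\label{l:emp}
There is a constant $\kappa\ge1$ with the following properties.
\begin{enumerate}
\item For all $m$, $m\,\E\sup_u|(P_m-P)u|^2\le\kappa^2$.
\item Conditionally on any tree, $\E\Omega^2\le\kappa^2L^4$.
\item With probability at least $1-CL^{-6}$ the tree is \emph{regular}, meaning that conditionally on it $\E\Omega^2\le\kappa^2$ for all $m\ge n_\star$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (b), sum the variances over $\U$ and note that $o_k=0$ for $k\ge1$.

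In case (a) we use the following inequality \cite[Theorem 2.14.1]{VW}. For a countable class $\mathcal H$ of functions bounded by $1$,
\[
m\,\E\sup_{h\in\mathcal H}|(P_m-P)h|^2\le C\,\E[\mathcal J(\hat\delta)^2].
\]
Here $\hat\delta^2=\sup_hP_mh^2$ and $\mathcal J(x)=\sup_Q\int_0^x\sqrt{1+\log N(y,\mathcal H,L^2(Q))}\,dy$, where $N$ is the covering number and $Q$ is finitely supported. The class $\U$, the class of squares $(u-u')^2$ and all classes of differences $u-u'$ have uniformly polynomial covering numbers. For all of them, $\mathcal J(x)\le C\sqrt x$ on $[0,1]$. This proves item 1. Item 2 follows because $w_K>L^{-2}$.

We also get $\E\Gamma_m^2\le C/m$ for $\Gamma_m=\sup_{u,u'}|(P_m-P)(u-u')^2|$. So the pilot satisfies $\Gamma_{n_\star}\le L^{-16}$ with probability at least $1-CL^{-6}$. Fix such a pilot and $k\ge1$. Two utilities in one node of depth $k$ then satisfy
\[
P(u-u')^2\le4w_k^8+L^{-16}\le5w_k^8 .
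\]
For the class of these differences and $m\ge n_\star$, we have $\E\hat\delta\le(5w_k^8+Cm^{-1/2})^{1/2}\le Cw_k^4$. Hence $m\,\E o_k^2\le Cw_k^4$. The same holds for $k=0$ by item 1. Therefore $\E\Omega^2\le C\sum_kw_k^2\le C$.
\end{proof}

We take $m_0=\lceil256\kappa^2\rceil$. By items 2 and 3, averaging over the pilot gives $\E\Omega^2\le C$ for $m\ge n_\star$.

For a child $\V'$ of a node $\V$ of depth $k$, define the true gap $g(\V')=\Phi_\V(P)-\Phi_{\V'}(P)$. The smallest gap among the children is $0$. Let $E(s)$ be the set of children with $g\le sw_k$, and let $\hat E(s)$ be the set of admissible children in Step 2. Let $\V(s)$ be the leaf reached by using $E(s)$ in place of $\hat E(s)$.

We repeatedly use the following \emph{sandwich property}. Suppose that three rules have nonempty admissible sets $E\subset E'\subset E''$ at every node. Then the leaf of the middle rule descends from the deepest common ancestor of the other two leaves. Indeed, if $E$ and $E''$ have the same first element, so does $E'$.

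\begin{lemma}\label{l:sel}
Run Step 2 at scale $s=2^{-\ell}$ with $r$ blocks of size $m\ge m_\ell$. Let $\bar\Omega$ be the median of the values of $\Omega$ on the blocks.
\begin{enumerate}
\item For each ancestor $\V$ of $\hat\V(s)$, of depth $k$,
\[
0\le\Phi_\V(P)-\Phi_{\hat\V(s)}(P)\le2(1+\bar\Omega)\,s\,w_k .
\]
\item If $\bar\Omega\le4\kappa$, then $E(s/2)\subset\hat E(s)\subset E(2s)$ at every node.
\item $\E\bar\Omega^2\le2\E\Omega^2$. If the tree is regular and $m\ge n_\star$, then $\P(\bar\Omega>x)\le(2\kappa/x)^r$ for $x\ge\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
On one block, the empirical gap of a child of a node of depth $k$ is within $o_k$ of its true gap. More than half of the blocks have $\Omega\le\bar\Omega$. Hence
\[
|\hat g-g|\le\bar\Omega w_k/\sqrt m\le\bar\Omega\,sw_k/(16\kappa).
\]
So admissible children have $g\le(1+\bar\Omega/(8\kappa))sw_k$, and children with $g\le(1-\bar\Omega/(8\kappa))sw_k$ are admissible. This gives item 2. Summing the gaps along the path gives item 1.

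At least half of the blocks have $\Omega\ge\bar\Omega$, which gives the first claim of item 3. For the second, Markov's inequality and a union bound over sets of $(r+1)/2$ blocks give the bound $2^r(\kappa^2/x^2)^{r/2}$.
\end{proof}

The movement of the ideal choice around level $\ell$ is measured by
\[
b_\ell=D\big(\V(2^{-\ell+2}),\V(2^{-\ell-1})\big),\qquad
b'_\ell=D\big(\V(2^{-\ell+4}),\V(2^{-\ell-3})\big).
\]
The sandwich property gives $b_\ell\le b'_\ell$. The next lemma is the key to the upper bound.

\begin{lemma}\label{l:move}
For every tree, $\E\sum_{\ell=1}^Lb'_\ell\le C$, where the expectation is over the random orders.
\end{lemma}

\begin{proof}
Consider a node of depth $k$ with $n$ children, and list them by increasing true gap. Each $E(s)$ is an initial segment of this list. Its first element in the random order is therefore a record of a uniform permutation. So, as $s$ varies, the mean number of different children chosen at this node is at most $1+\log n\le C2^k$.

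Whether a node is visited depends only on the orders at its strict ancestors. Hence the number $N_k$ of nodes of depth $k$ visited for some $s>0$ satisfies $\E N_{k+1}\le C2^k\,\E N_k$. Thus $\E N_{k+1}\le C^{k+1}2^{k(k+1)/2}$.

By the sandwich property, each node is visited for an interval of values of $s$. The node of depth $k+1$ therefore changes fewer than $N_{k+1}$ times as $s$ decreases. If $b'_\ell=w_k$ with $k<K$, this node changes during one of the seven dyadic steps from $2^{-\ell+4}$ to $2^{-\ell-3}$. Each step belongs to at most seven such windows. Consequently
\[
\E\sum_{\ell=1}^Lb'_\ell\le Lw_K+7\sum_{k\ge0}2^{-2^k}C^{k+1}2^{k(k+1)/2}\le C.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{p:G}}

\paragraph{Bias}
Given the tree and the orders, $W_\ell$ has mean one and is independent of $\Delta_\ell$. Here we regard $\Delta_\ell$ as defined even if it is not computed. The set $\V_\ell$ has the same law at levels $\ell$ and $\ell+1$. So the sum telescopes, and $\E G=\E\Phi_{\V_L}(P_{m_L})$. Item 1 of Lemma~\ref{l:emp} and items 1 and 3 of Lemma~\ref{l:sel} give
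\[
|\E G-\Phi(P)|\le\kappa/\sqrt{m_L}+2^{-L}(1+\E\bar\Omega)\le C2^{-L}.
\]

\paragraph{Size of a difference}
Let $\ell>\ell_0$. Let $\V$, of depth $k$, be the deepest common ancestor of $\V_\ell$ and $\V_{\ell-1}$, and fix $u_0\in\V$. For every nonempty $\V'\subset\V$ and every sample,
\[
|\Phi_{\V'}(P_m)-\Phi_{\V'}(P)-(P_m-P)u_0|\le o_k .
\]
The terms in $u_0$ cancel in $\Delta_\ell$, because $P_{m_\ell}$ is the average of the laws of its quarters. With item 1 of Lemma~\ref{l:sel}, we obtain
\begin{equation}\label{e:delta}
|\Delta_\ell|\le C2^{-\ell}w_k\,(1+\bar\Omega_\ell+\bar\Omega_{\ell-1}+\Omega').
\end{equation}
Here $\bar\Omega_\ell$ and $\bar\Omega_{\ell-1}$ are the medians for the two selections, with $\bar\Omega_{\ell_0}=0$. The term $\Omega'$ is the sum of the values of $\Omega$ on the evaluation sample and its quarters.

\paragraph{The levels $\ell\le\ell_0+1$}
These satisfy $\E\Delta_\ell^2\le C4^{-\ell}$. This follows from item 1 of Lemma~\ref{l:emp} for $1\le\ell\le\ell_0$, and from \eqref{e:delta} for $\ell=\ell_0+1$. Also $\E\Delta_0^2\le C$. Their total variance is thus at most $C+C\sum_{\ell\le\ell_0+1}(4^{-\ell}+1/\ell_0)\le C$. Their total mean cost is at most $C\ell_0(\ell_0+q)\le CL$.

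\paragraph{The levels $\ell\ge\ell_0+2$}
Condition on a regular tree and on the orders. If $\bar\Omega_\ell$ and $\bar\Omega_{\ell-1}$ are at most $4\kappa$, item 2 of Lemma~\ref{l:sel} and the sandwich property give $w_k\le b_\ell$ in \eqref{e:delta}. On the complementary event, integrate the tail bound of item 3 and use that $\Omega'$ is independent of the selections. This gives
\begin{equation}\label{e:var}
\E\Delta_\ell^2\le C4^{-\ell}(b_\ell^2+2^{-q}).
\end{equation}

In round $j$ of Step 4, we have $\bar\Omega\le4\kappa$ with probability at least $1-2^{-2j-1}$. On that event, at every node,
\[
E(2^{-\ell-3})\subset\hat E(2^{-\ell-2})\subset E(2^{-\ell-1})
\subset E(2^{-\ell+2})\subset\hat E(2^{-\ell+3})\subset E(2^{-\ell+4}).
\]
The distance computed in the round then lies between $b_\ell$ and $b'_\ell$.

Let $\pi_j$ be the probability that round $j$ is quiet. Then $\E W_\ell^2=\prod_{j\le R}(1+\pi_j)\le2q$. If $b_\ell>1/q$, then $\pi_j\le2^{-2j-1}$ and $\E W_\ell^2\le2$. In both cases $b_\ell^2\,\E W_\ell^2\le2b_\ell$, and \eqref{e:var} yields
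\[
\E(W_\ell\Delta_\ell)^2/p_\ell\le C(b'_\ell+q2^{-q}).
\]

A level never uses more than $C(R^2+q)m_\ell\le Cqm_\ell$ observations, including its pilot. If $b'_\ell\le1/q$, then $\pi_j\ge1-2^{-2j-1}$, so the level survives $j$ rounds with probability at most $2^{1-j}$. Its mean cost is then at most
\[
Cm_\ell\Big(\sum_jj2^{-j}+q2^{-R}\Big)\le Cm_\ell .
\]
In both cases, $p_\ell$ times the mean cost is at most $C(1+q^2b'_\ell)$.

For an irregular tree, \eqref{e:delta} and item 2 of Lemma~\ref{l:emp} give $\E(W_\ell\Delta_\ell)^2/p_\ell\le CqL^4$. Also, $p_\ell$ times the cost is at most $Cq$. Such trees have probability at most $CL^{-6}$.

Now sum over $\ell$ and apply Lemma~\ref{l:move}. Since the levels are independent,
\[
\operatorname{Var}G\le C(1+Lq2^{-q}+q/L)\le C,\qquad
\E[\text{cost}]\le C(L+q^2)\le CL .
\]
Together with the bias bound, this gives $\E G^2\le C$.

Without Step 4, use \eqref{e:var} directly with $b_\ell^2\le b'_\ell$. Each level $\ell>\ell_0$ that is run then has a deterministic cost of at most $Cqm_\ell$. The mean cost is at most $CLq\le CL\log L$. \qed

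\subsection{Proofs of the upper bounds}

\paragraph{Theorem~\ref{t:main}}
Average $G$ over $n$ independent values of $X_v$. The mean square error for $\E[\Phi(P^v)]$ is at most $C/n+C4^{-L}$. Estimate $\Phi(P^Z)$ by plugging in the empirical law of $n$ further runs; by Lemma~\ref{l:emp}, the mean square error is at most $C/n$. Take $n=\lceil C'\eps^{-2}\rceil$ and $L=\lceil\log_2(C'/\eps)\rceil$ with $C'$ large. Without Step 4, the design is fixed.

\paragraph{Theorem~\ref{t:events}}
Let an observation be a pair $(z,z')$ with law $P=P^v\otimes P^Z$, which costs two runs. The utilities $\frac12\big(1\pm(\ind_B(z)-\ind_B(z'))\big)$, $B\in\Cl$, form a family of VC type. For this family, $\beta^v_\Cl=2\E[\Phi(P)]-1$. Conclude as above.

\paragraph{Theorem~\ref{t:multi}}
We show by backward induction on $t$ that $V_t$ has an estimator $G_t$ with bias at most $C2^{-L}$, second moment at most $C$ and mean cost at most $CL^{T+1-t}$, uniformly in its arguments. For $t=T+1$, run the code once.

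Given $G_{t+1}$, form an observation in $\R^{\mathcal A}$ by drawing $X_{t+1}$ and running $G_{t+1}$ for each $a_t$. Apply Proposition~\ref{p:G} in case (b), with the coordinates as utilities. The biases add, since the maximum is $1$-Lipschitz. The mean costs multiply by Wald's identity. Finally, average $G_1$ over $O(\eps^{-2})$ values of $X_1$, with $L=\lceil\log_2(C'/\eps)\rceil$. \qed

\subsection{An information inequality}

Fix integers $T\ge1$, $J\ge2$ and $H\ge1$. For $1\le t\le T$ and $1\le j\le J$, put
\[
\sigma_{t,j}=2^{-(T-t)(J+4)-j}.
\]
Consider the $H$-ary tree with leaves at depth $T+1$. Its root has a label $\theta$ with $|\theta|\le2^{-T(J+4)}$. If a vertex of depth $t-1<T$ has label $\theta$, its children get independent labels with law
\begin{equation}\label{e:prior}
\pi_\theta(\sigma_{t,j})=\pi_\theta(-\sigma_{t,j})=\frac1{4J}+\frac{\theta}{J\sigma_{t,j}}\quad(1\le j\le J),
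\end{equation}
the remaining mass being at $0$. This is a probability law because $|\theta|\le\sigma_{t,J}/16$. Note that $\pi_0(0)=1/2$. The leaves below a vertex of depth $T$ with label $\theta$ carry independent signs $\pm1$ of mean $\theta$.

An \emph{exploration} reveals the signs of leaves one at a time, possibly adaptively and at random, and stops after $\tau$ leaves. It never sees the labels. Let $\P_\theta$ be the law of its transcript when the root has label $\theta$.

\begin{lemma}\label{l:info}
There is an absolute constant $C_0$ such that, for $0<\eta\le2^{-T(J+4)}$ and every exploration,
\[
\mathrm{KL}(\P_0\|\P_\eta)\le\eta^2(C_0/J)^T\,\E_0\tau .
\]
If $T=1$ and the leaves are chosen in advance, then $\mathrm{KL}(\P_0\|\P_\eta)\le C_0\eta^2\,\E_0\tau/(J\log J)$.
\end{lemma}

\begin{proof}
By conditioning on its auxiliary randomness, we may assume that the exploration is deterministic. It has finitely many steps, and all processes below are frozen once it stops. Quantities without a time index are final values.

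\emph{Likelihood ratios.} For a vertex $y$ that is not a leaf, let $p_y(\theta)$ be the likelihood of the revealed signs below $y$, given that $y$ has label $\theta$. The law of each child is affine in $\theta$, so
\[
p_y(\theta)/p_y(0)=\prod_{z\text{ child of }y}(1+\theta\xi_z).
\]
For a leaf $z$, the quantity $\xi_z$ is its sign if revealed and $0$ otherwise. For a vertex $y$ of depth $t\in\{1,\dots,T\}$, write $\sigma_j=\sigma_{t,j}$. Then \eqref{e:prior} gives
\[
\xi_y=\frac{4\sum_j\sigma_j^{-1}(\Lambda_j-1)}{\sum_j(1+\Lambda_j)},\qquad
\Lambda_j=\frac{p_y(\sigma_j)+p_y(-\sigma_j)}{2p_y(0)} .
\]
In particular $|\xi_y|\le4/\sigma_{t,J}$. Hence $|\theta\xi_z|\le1/2$ for every $z$ and every possible label $\theta$ of its parent.

Let $\P^y$ be the law obtained when $y$ and all its ancestors have label $0$. Let $\tau_y$ be the number of leaves revealed below $y$. We claim that if $y$ has depth $t\ge1$ and parent $x$, then
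\begin{equation}\label{e:ind}
\E^x\xi_y^2\le(C_0/J)^{T+1-t}\,\E^x\tau_y .
\end{equation}
For leaves this is an equality. We prove it by backward induction on $t$.

The transcript has density $\frac1{2J}\sum_j(1+\Lambda_j)$ under $\P^x$ with respect to $\P^y$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:cs}
\E^x\xi_y^2=\frac8J\,\E^y\frac{\big(\sum_j\sigma_j^{-1}(\Lambda_j-1)\big)^2}{\sum_j(1+\Lambda_j)}
\le\frac8J\sum_j\sigma_j^{-2}\,\E^y\frac{(\Lambda_j-1)^2}{1+\Lambda_j}.
\end{equation}

\emph{A maximal function.} Work under $\P^y$, and let $z$ range over the children of $y$. The processes $1+\theta\xi_z(n)$ and $\Lambda_j(n)$, computed after $n$ steps, are likelihood ratios and hence martingales. Each step changes at most one $\xi_z$, so the martingales $\xi_z(n)$ are orthogonal. Put
\[
S_n=\sum_z\xi_z(n),\qquad U_n=\sum_z\xi_z(n)^2,\qquad M=\max_n(S_n^2+U_n).
\]
Doob's inequality, applied to $S_n$ and to each $\xi_z(n)$, gives $\E^yM\le8\sum_z\E^y\xi_z^2$.

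Fix $j$, and write $\sigma=\sigma_j$ and $\Lambda=\Lambda_j$. We have $|\log(1+a)-a|\le a^2$ for $|a|\le1/2$. Hence
\[
\Lambda(n)=\tfrac12\big(e^{\sigma S_n+r_+}+e^{-\sigma S_n+r_-}\big),\qquad|r_\pm|\le\sigma^2U_n .
\]
So $|\Lambda(n)-1|\le C\sigma^2(S_n^2+U_n)$ whenever $\sigma^2(S_n^2+U_n)\le1$. Let $\rho$ be the first time at which this condition fails. One step changes a single factor of each product, and that factor stays in $[1/2,3/2]$. Thus $\Lambda(\rho)\le3\Lambda(\rho-1)\le C$ when $\rho<\infty$. Optional stopping gives
\[
\E^y[1+\Lambda;\ \rho<\infty]=\E^y[1+\Lambda(\rho);\ \rho<\infty]\le C\,\P^y(\sigma^2M>1).
\]
Since $(\Lambda-1)^2/(1+\Lambda)\le\min\{(\Lambda-1)^2,1+\Lambda\}$, it follows that
\[
\E^y\frac{(\Lambda_j-1)^2}{1+\Lambda_j}\le C\,\E^y\min(1,\sigma_j^2M)^2 .
\]

\emph{Summing over the scales.} The $\sigma_j$ are dyadic, so $\sum_j\sigma_j^{-2}\min(1,\sigma_j^2M)^2\le\frac83M$. By \eqref{e:cs} and the induction hypothesis,
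\[
\E^x\xi_y^2\le\frac CJ\sum_z\E^y\xi_z^2\le\frac CJ\,(C_0/J)^{T-t}\,\E^y\tau_y .
\]
Under $\P^x$, the label of $y$ is $0$ with probability $1/2$. Hence $\E^y\tau_y\le2\E^x\tau_y$, and \eqref{e:ind} follows with $C_0=2C$.

Now let $y$ range over the children of the root. Since $\E_0\xi_y=0$,
\[
\mathrm{KL}(\P_0\|\P_\eta)=-\sum_y\E_0\log(1+\eta\xi_y)\le\eta^2\sum_y\E_0\xi_y^2 .
\]
Together with \eqref{e:ind}, this proves the first claim.

\emph{Leaves chosen in advance.} Here $T=1$ and $\tau_y=n$ is deterministic; we may assume $n\ge1$. Call $j$ \emph{near} if $n\sigma_j^2\le\frac12\log J$, and \emph{far} otherwise. For near $j$,
\[
\E^y(\Lambda_j-1)^2=\tfrac12\big[(1+\sigma_j^2)^n+(1-\sigma_j^2)^n\big]-1\le\cosh(n\sigma_j^2)-1\le(n\sigma_j^2)^2\sqrt J .
\]
Split the numerator in the middle term of \eqref{e:cs} into its far and near parts. For the far part, use Cauchy--Schwarz and $\E^y(1+\Lambda_j)=2$. For the near part, bound the denominator below by $J$ and use Minkowski's inequality. This gives
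\[
\E_0\xi_y^2\le\frac{32}J\sum_{\rm far}\sigma_j^{-2}+\frac{16}{J^2}\Big(\sum_{\rm near}n\sigma_jJ^{1/4}\Big)^2
\le\frac{Cn}{J\log J}+\frac{Cn\log J}{J^{3/2}}\le\frac{Cn}{J\log J}.
\]
Sum over $y$, and enlarge $C_0$ if necessary.
\end{proof}

\subsection{Proofs of the lower bounds}

We use Le Cam's two-prior argument. Suppose that we have two random codes whose indices converge in probability, as $H\to\infty$, to constants at least $10\eps$ apart. A strategy with root mean square error at most $\eps$ errs by more than $4\eps$ with probability at most $1/16$. Thresholding its answer at the midpoint shows that its two transcript laws are at total variation distance at least $7/8-o(1)$. By Pinsker's inequality, their Kullback--Leibler divergence exceeds $1$ for large $H$.

The codes built from the tree below have the property that one run can be answered by revealing at most one leaf. Lemma~\ref{l:info}, which does not depend on $H$, therefore gives
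\begin{equation}\label{e:lb}
\N(\eps)\ge\eta^{-2}(J/C_0)^T,\qquad\text{and, for }T=1,\qquad\Nf(\eps)\ge\eta^{-2}J\log J/C_0 .
\end{equation}

\paragraph{Theorem~\ref{t:main}}
Let $Q,u,u'$ form a tie. Put $h=u-u'$ and $\gamma=Qh^2>0$. For $|\theta|\le1$, the measure $Q_\theta=(1+\theta h)Q$ is a probability law, and $\varphi(\theta)=\Phi(Q_\theta)$ is Lipschitz. Using $u$ at $\sigma$ and $u'$ at $-\sigma$, we get
\[
\varphi(\sigma)+\varphi(-\sigma)-2\varphi(0)\ge\gamma\sigma .
\]

Take $T=1$, and choose $i\in v$ and $i'\notin v$. Cut $[0,1]$ into $H$ equal intervals. The interval containing $x_i$ selects a child of the root. The interval containing $x_{i'}$ selects a leaf below that child, with sign $\zeta$. The code returns $\phi_\zeta(\{Hx_{i'}\})$, where $\{\cdot\}$ is the fractional part and $\phi_{\pm1}$ map the uniform law to $Q_{\pm1}$.

Then $P^v=Q_{\bar\zeta}$, where $\bar\zeta$ is the average sign below the selected child. Likewise $P^Z$ corresponds to the average of all the signs. The law $\pi_\theta$ is symmetric, so by the law of large numbers the index converges to $\int\varphi\,d\pi_\theta-\varphi(0)$. The limits for root labels $\eta$ and $0$ differ by
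\[
\sum_{j=1}^J\frac{\eta}{J\sigma_{1,j}}\big(\varphi(\sigma_{1,j})+\varphi(-\sigma_{1,j})-2\varphi(0)\big)\ge\gamma\eta .
\]
Apply \eqref{e:lb} with $\eta=10\eps/\gamma$ and $J=\lfloor\log_2(1/\eta)\rfloor-4$.

\paragraph{Theorem~\ref{t:events}}
Choose points $z_1,z_{-1}$ separated by a set of $\Cl$. Use the same construction with output $z_\zeta$. The index converges to $\frac12\int|\theta'|\,\pi_\theta(d\theta')$, and the two limits differ by $\eta$. Apply \eqref{e:lb} with $\eta=10\eps$ and $J$ as above.

If the VC dimension is infinite, we use a standard collision argument. Take a shattered set of $2n$ points, and let the code be constant on the cells of the $H\times H$ grid in $(x_i,x_{i'})$. In the first model, the cells receive independent uniform points of this set. In the second, each interval of $x_i$ independently draws a uniform subset of $n$ points, and its cells receive independent uniform points of that subset. As $H\to\infty$, the indices converge to $0$ and $1/2$.

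In both models, a new cell repeats one of $k$ distinct values already seen in its row with probability at most $k/n$. Otherwise its value is uniform on the remaining points. So the first $N$ runs can be coupled to agree with probability at least $1-N^2/n$. Suppose that the mean cost is at most $N/100$ for every code. Then the transcript laws are within $1/100+N^2/n$ in total variation. For large $n$ and $\eps\le1/20$, this contradicts the bound $7/8-o(1)$.

\paragraph{Theorem~\ref{t:multi}}
The intervals containing $x_1,\dots,x_{T+1}$ select a path to a leaf. Put
\[
e_t=\frac1{4J}\sum_j\sigma_{t,j},\qquad r_t=\sum_{t<s\le T}e_s .
\]
One action means ``stop'' and the others mean ``continue''. Stopping for the first time at stage $t$ pays $r_t$. Never stopping pays the sign of the leaf. All payoffs lie in $[-1,1]$.

For the children of a vertex of depth $t-1$ with label $\theta$, \eqref{e:prior} gives $\int\theta'_+\,\pi_\theta(d\theta')=e_t+\theta$. Use backward induction and the law of large numbers as $H\to\infty$. At a vertex of depth $t$ with label $\theta$, continuing is worth $r_t+\theta$ in the limit. For $t\ge1$, the value at that vertex is therefore $r_t+\theta_+$. The value of the whole problem tends to $r_0+\theta$, where $\theta$ is the label of the root.

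After rescaling the payoffs to $[0,1]$, the two limits differ by $\eta/2$. Apply \eqref{e:lb} with $\eta=20\eps$ and $J=\lfloor T^{-1}\log_2(1/\eta)\rfloor-4$. \qed

\subsection{Proof of Corollary~\ref{c:app}}

\emph{Item 1.} For each $u$, choose a point $z_u$ at which $u$ is not maximal. Let $Q$ be the average of the Dirac masses at these points. Then $\Phi(Q)<Q(\max_uu)$, so $\Phi$ fails to be affine on some segment of laws. On that segment it is piecewise linear, so it has an interior kink. There, two optimal utilities have different slopes. Both endpoints are absolutely continuous with respect to the law at the kink, so these utilities form a tie. Apply Theorem~\ref{t:main}.

\emph{Item 2.} The utilities $1-\psi(\cdot,a)$, for rational $a\in[0,1]$, are $1$-Lipschitz in $a$ and hence of VC type. Under the Bernoulli law with mean $1-\alpha$, every $a$ is optimal. The actions $0$ and $1$ form a tie.

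\emph{Item 3.} Apply Theorem~\ref{t:events} to the lower orthants with rational corners. They form a VC class, and they give the same supremum by right continuity.

\emph{Item 4.} For the upper bounds, use pairs $(z,z')$ as in the proof of Theorem~\ref{t:events}. For the absolute moment, take the two utilities $\frac12(1\pm(z-z'))$. For the second index, draw a uniform $y\in[0,1]$ along with $X_v$, and take the two utilities $\frac12\big(1\pm(\ind_{\{z\le y\}}-\ind_{\{z'\le y\}})\big)$. On codes with values in $\{0,1\}$, both indices equal that of item 3. The lower bounds of Theorem~\ref{t:events} were proved with such two-valued codes. \qed

\end{document}
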